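\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\HH}{{\mathsf H}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Fundamental groups of open hyperk\"ahler manifolds}
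\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Examples of Wei show that the fundamental group of an open manifold with nonnegative Ricci curvature need not be virtually Abelian. We prove that hyperk\"ahler holonomy excludes this phenomenon in every dimension, provided that the escape rate of shortest loops does not take its maximal value $1/2$. This covers all manifolds of sublinear diameter growth, and all those whose asymptotic cones are metric cones with vertex at the basepoint. The main step is a statement about collapsing: on any Gromov--Hausdorff limit of complete hyperk\"ahler manifolds of a fixed dimension, the orbits of a measure-preserving isometric flow are H\"older curves of exponent $2/3$. We obtain it by carrying a curvature-free Riccati inequality for the quaternionic Hessian over to the geodesics of the limit space.
\end{abstract}

\maketitle
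\tableofcontents

MSC2020: {\tt 53C26; 53C20, 53C23.}

\section{Introduction}

This paper is concerned with the fundamental group of a complete Riemannian manifold $M$ whose universal cover is hyperk\"ahler, i.e.\ carries parallel orthogonal complex structures $I,J,K$ with $IJ=K$. Such a manifold is Ricci-flat. When it is compact, the splitting theorem~\cite{CG} implies that $\pi_1(M)$ is virtually Abelian. When it is open (complete and noncompact), the inequality $\Ric\ge0$ only forces finitely generated subgroups to be virtually nilpotent, and Wei~\cite{Wei} realised all finitely generated torsion-free nilpotent groups by metrics of positive Ricci curvature. The question we address is whether nonabelian groups of this kind survive under hyperk\"ahler holonomy.

The relevant invariant was introduced by Pan~\cite{Pan1}. Represent each $\alpha\in\pi_1(M,p)$ by a shortest loop $c_\alpha$ at $p$, of length $|\alpha|$. The \emph{escape rate} is
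\[
E(M,p):=\limsup_{|\alpha|\to\infty}\frac{\max_t d(p,c_\alpha(t))}{|\alpha|}\in[0,\tfrac12],
\]
with $E(M,p)=0$ if the group is finite. The value $\frac12$ is the extreme case, in which arbitrarily long shortest loops travel almost as far from $p$ as their length permits. It does not occur for Wei's examples. We shall prove that, in the hyperk\"ahler case and in all dimensions,
\begin{equation}\label{intro}
E(M,p)\ne\tfrac12\quad\Longrightarrow\quad \pi_1(M)\text{ is virtually Abelian.}
\end{equation}
Nothing is assumed about volume growth, curvature decay or topological type. The case $E(M,p)=\frac12$ is not settled here, and neither is the corresponding question for other Ricci-flat holonomies.

By a theorem of Pan, a counterexample to (\ref{intro}) would produce an isometric flow, on an asymptotic cone of the universal cover, with an orbit of Hausdorff dimension at least $2$. We show that on limits of hyperk\"ahler manifolds this dimension never exceeds $\frac32$. The reason is that the Ricci-flat condition holds separately on each quaternionic line: the Jacobi operator of any vector has zero trace on the span of $e,Ie,Je,Ke$, for every $e$. This restricts the rate at which minimising geodesics can approach one another, as if the ambient dimension were four. Most of our work goes into making this restriction meaningful on a collapsed limit, which has no curvature tensor and whose tangent spaces need not be preserved by $I,J,K$.

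We proceed in the following order. Section~\ref{sec:background} reviews earlier work and states Pan's theorem. In Section~\ref{sec:hessian} we derive an integral Riccati inequality on a smooth hyperk\"ahler manifold. Section~\ref{sec:bundle} constructs a vector bundle on the limit space which retains the collapsed directions, and Section~\ref{sec:riccati} transfers the inequality to individual geodesics of the limit. The bound on orbits (Theorem~\ref{orbit}) and the implication (\ref{intro}) (Theorem~\ref{main}) are proved in Section~\ref{sec:main}. Section~\ref{sec:examples} contains some examples.

\section{Nilpotency and geometry at infinity}\label{sec:background}

This section supplies context. The only statement from it that enters our proofs is Theorem~\ref{pan}.

\subsection{Criteria for virtual commutativity}

Let $M^n$ be open with $\Ric\ge0$. Milnor~\cite{Mil} and Gromov~\cite{Gro} showed that finitely generated subgroups of $\pi_1(M)$ are virtually nilpotent. Wilking~\cite{Wil}, building on~\cite{Wei}, realised every finitely generated virtually nilpotent group, and Bru\`e, Naber and Semola~\cite{BNS} showed that finite generation can fail. Finding classes of manifolds for which the conclusion of the compact theory persists is one of the main problems of the subject; see the introduction of~\cite{NPZ2}.

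Pan proved that $\pi_1(M)$ is virtually Abelian if $E(M,p)=0$~\cite{Pan1}, if $E(M,p)$ is below a small constant depending on $n$~\cite{Pan2}, or if $E(M,p)\neq\frac12$ and the \emph{universal cover} is conic at infinity~\cite{Pan3}. The work closest to ours is that of Navarro, Pan and Zhu~\cite{NPZ3}. They reach the same conclusion when $n<12$ and $M$ has sublinear diameter growth, meaning that the extrinsic diameter of $\partial B_R(p)$ is $o(R)$. They also give a $13$-dimensional example with sublinear diameter growth whose fundamental group is the Heisenberg group.

We follow~\cite{NPZ3} in playing Theorem~\ref{pan} against an upper bound for the dimension of an orbit. Their bound grows with $n$, and it is proved for spaces whose quotient by a nilpotent group is a ray. Ours is independent of $n$ and makes no assumption on the quotient.

\subsection{Nilpotency step and Hausdorff dimension}

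An \emph{asymptotic cone} of the universal cover $\widetilde M$ is a pointed Gromov--Hausdorff limit $(Y,y)$ of $(R_i^{-1}\widetilde M,\tilde p)$, where $R_i\to\infty$. Along a subsequence, the deck group converges to a closed group $G$ of isometries of $Y$, and the normalised volumes converge to a $G$-invariant measure. The quotient $Y/G$ is an asymptotic cone of $M$.

\begin{thm}[Pan {\cite[Theorem A]{Pan4}}; see also {\cite[\S2.2]{NPZ3}}]\label{pan}
Let $M$ be open with $\Ric\ge0$, $E(M,p)\ne\frac12$ and $\pi_1(M)$ infinite. Then $\pi_1(M)$ has a finitely generated torsion-free nilpotent subgroup of finite index, of step $s$, say. Moreover, there are a limit $(Y,y,G)$ as above and a closed subgroup $L\cong\RR$ of $G$ such that the orbit $Ly$ has Hausdorff dimension at least~$s$.
\end{thm}

\section{The quaternionic Hessian}\label{sec:hessian}

In this section $X$ is a complete hyperk\"ahler manifold of real dimension $n$. We identify symmetric $2$-tensors with symmetric endomorphisms. We write $\Delta={\rm tr}\,\nabla^2$ on all tensors, $\HH_s=e^{s\Delta}$ for the heat semigroup on functions, and $R_v(e)=R(e,v)v$ for the Jacobi operator.

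\subsection{Some linear algebra}

\begin{defn}
The \emph{quaternionic part} of a symmetric endomorphism $S$ is
\[
Q(S):=\tfrac14\sum_{L\in\{1,I,J,K\}}L^{-1}SL .
\]
\end{defn}

The operation $Q$ is parallel and preserves traces. The tensor $Q(\Hess f)$ is the quaternionic Hessian, which appears for instance in~\cite{AV}. Parts (ii) and (iii) of the following lemma are classical properties of hyperk\"ahler curvature (compare~\cite{SW}).

\begin{lemma}\label{algebra}
For any symmetric $S$, vectors $e,v$ and smooth function $f$:
\begin{itemize}
\item[(i)] $\langle Q(S^2)e,e\rangle\ge|Q(S)e|^2+\frac13|Se-Q(S)e|^2$;
\item[(ii)] $Q(R_v)=0$;
\item[(iii)] $\Delta Q(\Hess f)=Q(\Hess\Delta f)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The four vectors $L^{-1}SLe$ have mean $Q(S)e$ and mean square $\langle Q(S^2)e,e\rangle$. Their deviations from the mean add up to zero. If $\delta$ is the deviation for $L=1$, the squared norms of the other three therefore add up to at least $\frac13|\delta|^2$, and the variance is at least $\frac14\cdot\frac43|\delta|^2$.

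(ii) The Bianchi identity for the K\"ahler structure $I$ gives
\[
\langle R_ve,e\rangle+\langle R_vIe,Ie\rangle=\langle R(v,Iv)Ie,e\rangle .
\]
Since $J$ commutes with $R(v,Iv)$ and anticommutes with $I$, the right-hand side changes sign when $e$ is replaced by $Je$. Add the two identities.

(iii) On a Ricci-flat manifold, $\Hess\Delta f-\Delta\Hess f=2\sum_j\lambda_jR_{e_j}$, where $e_j$ is an orthonormal eigenbasis of $\Hess f$ with eigenvalues $\lambda_j$. Now apply (ii).
\end{proof}

\subsection{A viscous Riccati inequality}\label{sec:viscous}

We replace families of geodesics by entropic interpolations, as Gigli and Tamanini do in~\cite{GT} to obtain second-order calculus on singular spaces. Fix $p\in X$, and let $\mm$ be the volume normalised by $\mm(B_1(p))=1$. Given a $2$-Lipschitz function $u_0:X\to[0,1]$ and $0<\eps\le1$, define for $0<t\le1$
\[
f_t=\HH_{\eps t}\,e^{-u_0/2\eps},\qquad u=-2\eps\log f,\qquad
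\rho_t=f_t\cdot\HH_{\eps(1-t)}\big(e^{-d(p,\cdot)}/f_1\big),
\]
and put
\[
v=\nabla u,\qquad w=\eps\nabla\log\rho,\qquad S=\Hess u,\qquad P=Q(S).
\]
Direct calculation gives
\begin{equation}\label{system}
\partial_tu+\tfrac12|v|^2=\eps\Delta u,\qquad
\partial_t\rho+\dv(\rho v)+\eps\Delta\rho=0 .
\end{equation}
Since $\Hess\frac12|v|^2=\nabla_vS+S^2+R_v$, Lemma~\ref{algebra} yields an equation with no curvature term:
\begin{equation}\label{Peq}
(\partial_t+\nabla_v-\eps\Delta)P=-Q(S^2).
\end{equation}

We shall use the cutoff functions of~\cite{CC}, whose gradient and Laplacian on a ball of radius $R$ are $O(R^{-1})$ and $O(R^{-2})$. Integrating Bochner's formula against them shows that bounds on $|\nabla h|$ and $|\nabla\Delta h|$ give a bound on the mean of $|\Hess h|^2$ over every unit ball.

The first inequality in part (iii) below is a quaternionic counterpart of the matrix Harnack estimates of Hamilton~\cite{Ham} and Cao--Ni~\cite{CaoNi}.

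\begin{lemma}\label{estimates}
The following hold, with constants independent of $X$ and $u_0$.
\begin{itemize}
\item[(i)] $|v|\le2$, $|w|\le3$ and $\int\rho_t\dd\mm\le C(n)$.
\item[(ii)] Fix $\eps$, $R$ and a compact interval of times in $(0,1)$. On $B_R(p)$, the fields $\rho,v,w,P$ are bounded in $L^\infty\cap W^{1,2}$ and Lipschitz in $t$, while $S$ is bounded and Lipschitz in $t$ with values in $L^2$.
\item[(iii)] $P\le 1/t$ and $\rho\le t^{-n}$.
\item[(iv)] For $0<r<1$,
\[
\int_r^1\!\!\int\rho|S|^2\dd\mm\dd t\le C(n,r),\qquad
\int_r^1\!\!\int\rho^2|w|^2\dd\mm\dd t\le C(n,r)\,\eps .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The estimate $|\nabla\HH_s\phi|\le\HH_s|\nabla\phi|$ shows that the heat flow does not increase the Lipschitz constant of the logarithm of a positive function. This gives the bounds on $v$ and $w$. By symmetry of $\HH_s$, the mass of $\rho_t$ equals $\int e^{-d(p,\cdot)}\dd\mm$, which is bounded by volume comparison.

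(ii) We have $e^{-1/2\eps}\le f\le1$. For $t\ge t_0>0$, the heat kernel estimates bound each $\Delta^jf$ and its gradient. Hence $\Hess\Delta^jf$ has bounded mean square on all unit balls. By Lemma~\ref{algebra}(iii), the tensor $Q(\Hess\Delta^jf)$ solves the heat equation. Its norm is thus a subsolution, and the parabolic mean value inequality~\cite{Li} bounds it uniformly on $X$. In particular $Q(\Hess f)$ has bounded Laplacian and time derivative, and integration by parts bounds its covariant derivative in $L^2(B_R(p))$. The claims about $v,S,P$ now follow from
\[
v=-2\eps\frac{\nabla f}{f},\qquad S=-2\eps\frac{\Hess f}{f}+\frac{v\otimes v}{2\eps}.
\]
For $\rho$ and $w$, apply the scalar estimates also to the second factor in the definition of $\rho$, which has a positive lower bound on $B_R(p)$.

(iii) We have just seen that $P$ is bounded on $[t_0,1]\times X$. By (\ref{Peq}) and Lemma~\ref{algebra}(i), its largest eigenvalue $\lambda$ satisfies $(\partial_t+\nabla_v-\eps\Delta)\lambda\le-\lambda^2$ in the barrier sense. The maximum principle holds for bounded subsolutions, because $v$ is bounded and $\Ric=0$. So $\lambda\le1/(t-t_0)$, and we let $t_0\to0$. In particular $\Delta u\le n/t$, whence
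\[
-\partial_t\rho\le\eps\Delta\rho+\langle v,\nabla\rho\rangle+\tfrac nt\rho .
\]
The same maximum principle, run backwards from $\rho_1\le1$, gives $\rho\le t^{-n}$.

(iv) From (\ref{system}) and the trace of (\ref{Peq}),
\[
\frac{\rm d}{{\rm d}t}\int\rho\,\Delta u=-\int\rho|S|^2,\qquad
\frac{\rm d}{{\rm d}t}\int\rho^2=2\eps\int|\nabla\rho|^2-\int\rho^2\Delta u .
\]
The integrations by parts are justified by cutoffs, since $\rho$ is integrable and $\rho,v,w,\Delta u$ are bounded for $t\ge r$. Integrate over $[r,1]$, and use (i), (iii) and $\int\rho_1\Delta u=-\int\langle\nabla\rho_1,v\rangle\ge-2\int\rho_1$.
\end{proof}

Whenever a pair of endomorphisms $S,P$ is given, we abbreviate
\[
q(\theta):=|P\theta|^2+\tfrac13|S\theta-P\theta|^2 .
\]

\begin{proposition}\label{viscous}
Let $h$ be smooth with $|\nabla h|,|\nabla\Delta h|\le\Lambda$. Let $\psi\ge0$ be smooth and supported in $[r,1-r]\times B_R(p)$, with $\psi,|\nabla\psi|,|\Delta\psi|\le\Lambda$. Put $\theta=\nabla h$ and $\tilde v=v+2w$. Then
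\[
\iint\rho\,\psi\,q(\theta)\le\iint\rho\Big[(\partial_t\psi+\langle\tilde v,\nabla\psi\rangle)\langle P\theta,\theta\rangle
+2\psi\,\langle P\theta,(\Hess h)\tilde v\rangle\Big]+C\eps ,
\]
where $C=C(n,r,R,\Lambda)$.
\end{proposition}
\begin{proof}
Pair (\ref{Peq}) with $\rho\,\Theta$, where $\Theta=\psi\,\theta\otimes\theta$. Integrating by parts and using (\ref{system}),
\[
\iint\rho\,\langle Q(S^2),\Theta\rangle=\iint\rho\,\langle P,(\partial_t+\nabla_{\tilde v}+\eps\Delta)\Theta\rangle .
\]
Lemma~\ref{algebra}(i) bounds the left-hand side from below, so it remains to bound $\iint\rho\langle P,\Delta\Theta\rangle$ from above. In an orthonormal frame, the only term that is quadratic in $\Hess h$ is
\[
2\psi\sum_a\langle P\nabla_a\theta,\nabla_a\theta\rangle\le\frac{2\psi}{t}|\Hess h|^2 .
\]
Since $\Delta\theta=\nabla\Delta h$, the other terms are at most $C|S|(1+|\Hess h|)$ on the support of $\psi$. We conclude by Lemma~\ref{estimates}(iii), (iv) and the Cauchy--Schwarz inequality.
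\end{proof}

\section{A vector bundle on the limit space}\label{sec:bundle}

From now on, $(X_i,\mm_i,p_i)$ are complete hyperk\"ahler $n$-manifolds with normalised volumes, converging in the pointed measured Gromov--Hausdorff sense to a space $(Y,d,\mm,y)$ which is not a point.

\subsection{Generalities on limit spaces}

We collect the results that will be used without proof.

\begin{itemize}
\item[(F1)] $Y$ is an ${\rm RCD}(0,n)$ space. It is doubling, and it satisfies a Poincar\'e inequality and the two-sided Gaussian bounds of Li and Yau. For some $k\ge1$, the set $\Rc_k$ of points whose only tangent cone is $\RR^k$ has full measure~\cite{CN}, and the measurable tangent bundle $TY$ has rank $k$. The map $(h,h')\mapsto\langle\nabla h,\nabla h'\rangle$ is continuous from $D(\Delta)\times D(\Delta)$ to $W^{1,1}$, and takes pairs of Lipschitz functions to $W^{1,2}$~\cite{Gig}.

\item[(F2)] Minimising geodesics of $Y$ do not branch. If a dense set of points of such a geodesic lies in $\Rc_k$, then its whole interior does~\cite{CN,Den}.

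\item[(F3)] Functions on $X_i$ that are bounded in $L^2_\loc$ subconverge weakly. If they are bounded in $W^{1,2}_\loc$, they subconverge strongly in $L^2_\loc$ to a function in $W^{1,2}_\loc(Y)$. If in addition their Laplacians are bounded in $L^2_\loc$, then the Laplacians converge weakly and the inner products of gradients converge in $L^1_\loc$. Heat flows of uniformly bounded, locally uniformly convergent data converge locally uniformly. All this holds for any convergent sequence of ${\rm RCD}(0,n)$ spaces, in particular for blow-ups of $Y$~\cite{GMS,AH1,AH2}.

\item[(F4)] Let $z\in\Rc_k$ and $\delta>0$. For every sufficiently small ball $B=B_\sigma(x)$ containing $z$, there are Lipschitz functions $b_1,\dots,b_k\in D(\Delta)$ whose Gram matrix $G_b=(\langle\nabla b_j,\nabla b_l\rangle)$ satisfies
\begin{equation}\label{splitting}
\fint_{2B}|G_b-1|\le\delta^2,\qquad \sigma^2\fint_{2B}|\nabla G_b|^2\le\delta^2 .
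\end{equation}
These are harmonic splitting maps, multiplied by a cutoff~\cite{CC,BPS}.

\item[(F5)] Let $\rho_t\ge0$, $t\in[a,b]$, be a bounded, integrable, weakly continuous solution of $\partial_t\rho+\dv(\rho v)=0$, with $v$ bounded. Then there is a finite measure $\pi$ on curves $\gamma:[a,b]\to Y$, with marginals $\rho_t\mm$ and with $|\dot\gamma|=|v|\circ\gamma$, which has the following property~\cite{AT}. Given $F\in W^{1,2}_\loc$ and finitely many times, for $\pi$-almost every $\gamma$ the function $F\circ\gamma$ agrees, almost everywhere and at those times, with an absolutely continuous function whose derivative is $\langle\nabla F,v\rangle\circ\gamma$.

\item[(F6)] For $\pi$ and $F$ as in (F5), almost every nonconstant curve consists of Lebesgue points of $F$, and the Lebesgue values are continuous along it. This follows because quasi-every point is a Lebesgue point of a Newtonian function~\cite[\S9.2]{HKST}.
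\end{itemize}

Limits as $i\to\infty$ will be taken along a fixed nonprincipal ultrafilter, so that no subsequences need to be chosen.

\subsection{Tame fields}

The image of a gradient under $P$ may point in a direction that collapses. We therefore need a bundle larger than $TY$. A comparable construction appears in Lott's work~\cite{Lott} on collapse with bounded curvature.

\begin{defn}
A sequence of tensor fields on the $X_i$ is \emph{tame} if, for each $R$, it is bounded in $L^\infty\cap W^{1,2}(B_R(p_i),\mm_i)$.
\end{defn}

Products and contractions of tame fields are tame. By (F3), the inner product of two tame vector fields converges strongly in $L^2_\loc$.

Let $\Dc$ be the vector space of functions $h=\HH_s\phi$ on $Y$, with $s>0$ and $\phi$ bounded and Lipschitz. We approximate $\phi$ by uniformly bounded, uniformly Lipschitz functions $\phi_i$ on $X_i$, and put $h_i=\HH_s\phi_i$. Then $\nabla h_i$, $\Delta h_i$ and $\nabla\Delta h_i$ are uniformly bounded, so $(\nabla h_i)$ is tame.

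\begin{lemma}\label{bundle}
There is a measurable Euclidean vector bundle $\Ec\supset TY$ of rank at most $n$, defined almost everywhere on $Y$, with the following properties.
\begin{itemize}
\item[(i)] Each tame vector field $(U_i)$ defines a section $U$, and $\langle U_i,U_i'\rangle\to\langle U,U'\rangle$. For $h\in\Dc$, the field $(\nabla h_i)$ defines $\nabla h$.
\item[(ii)] Each sequence of vector fields $V_i$, or of symmetric endomorphisms $A_i$, that is bounded in $L^2_\loc$ has a \emph{weak limit} $V$, or $A$, on $\Ec$. It is characterised by
\[
\langle V_i,U_i\rangle\rightharpoonup\langle V,U\rangle,\qquad
\langle A_iU_i,U'_i\rangle\rightharpoonup\langle AU,U'\rangle
\]
for all tame $(U_i),(U_i')$. Its pointwise norm is at most the weak limit of the pointwise norms.
\item[(iii)] If tame functions $F_i$ converge to $F$, then the weak limit of $\nabla F_i$ is $\nabla F\in TY$.
\end{itemize}
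\end{lemma}
\begin{proof}
The limiting Gram matrix of a countable family of tame vector fields is positive semidefinite, of rank at most $n$, almost everywhere. Choose a countable family that maximises the integral of this rank against $e^{-d(y,\cdot)}\mm$; the union of a maximising sequence will do. Let $\Ec_x$ be the Euclidean space spanned by vectors with this Gram matrix at $x$. By maximality, adjoining any other tame field leaves the rank unchanged almost everywhere, so that field defines a section of $\Ec$. The gradients of functions in $\Dc$ span $TY$, and by (F3) their inner products are the limits of those on $X_i$. This embeds $TY$ isometrically, and proves (i).

For (ii), let $\kappa$ be the weak limit of $|A_i|$. As $|U_i||U_i'|$ converges strongly, the weak limit of $\langle A_iU_i,U_i'\rangle$ is bounded in absolute value by $\kappa|U||U'|$ almost everywhere. It is also bilinear. Applied to rational combinations of the spanning family, this defines $A$ pointwise, and the same bound gives the stated limit for all other tame fields. Vector fields are treated in the same way.

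For (iii), let $V$ be the weak limit of $\nabla F_i$. Take a tame $(U_i)$ with uniformly bounded supports, and let $D$ be the weak limit of $\dv U_i$. Then $\int\langle V,U\rangle=-\int FD$. In particular, $\int\langle\nabla h,U\rangle=-\int hD$ for all $h\in\Dc$. Approximating $F$ in $W^{1,2}_\loc$ by such functions, we find $\int\langle V,U\rangle=\int\langle\nabla F,U\rangle$. Since tame fields may be multiplied by Lipschitz cutoffs, $V=\nabla F$.
\end{proof}

We write $B_h$ for the weak limit of $\Hess h_i$. By Lemma~\ref{bundle}(iii),
\begin{equation}\label{gram}
\nabla\langle\nabla h,\nabla h'\rangle=B_h\nabla h'+B_{h'}\nabla h .
\end{equation}

\subsection{The velocity of an isometric flow}

Let $(\Phi_\tau)_{\tau\in\RR}$ be a continuous one-parameter group of measure-preserving isometries of $Y$. It commutes with the heat flow. We write $\dot h=\frac{\rm d}{{\rm d}\tau}\big|_{\tau=0}\,h\circ\Phi_\tau$ whenever this derivative exists. Consider the functions
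\[
h=\int_\RR\beta(\tau)\,(\HH_s\phi)\circ\Phi_\tau\dd\tau ,
\]
where $\beta\in C_c^\infty(\RR)$ and $\phi$ is Lipschitz with compact support. For these, both $h$ and $\dot h$ lie in $\Dc$. They are dense in $D(\Delta)$ for the graph norm, and we fix a dense $\QQ$-subspace $\Ac$ spanned by countably many of them. The gradients of $\Ac$ span $TY$ almost everywhere. We choose the approximations $h_i$ to depend $\QQ$-linearly on $h\in\Ac$.

\begin{lemma}\label{velocity}
There is a measurable section $Z$ of $TY$ such that:
\begin{itemize}
\item[(i)] for almost every $x$, we have $d(x,\Phi_\tau x)\le|\tau|\,|Z(x)|$ for all $\tau$;
\item[(ii)] if $F\in L^\infty\cap W^{1,2}_\loc$ and $\tau\mapsto F\circ\Phi_\tau$ is differentiable in $L^\infty$, then $\dot F=\langle\nabla F,Z\rangle$ almost everywhere.
\end{itemize}
\end{lemma}
\begin{proof}
For almost every $x\in\Rc_k$ there are $h_1,\dots,h_k\in\Ac$ whose Gram matrix has $x$ as a Lebesgue point and is invertible there. Taking the first such tuple in an enumeration, define $Z(x)$ by $\langle\nabla h_j,Z\rangle(x)=\dot h_j(x)$.

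Fix $x$, and make a linear change so that this Gram matrix is the identity at $x$. By (F3), any blow-up of $\mathbf h=(h_1,\dots,h_k)$ at $x$ is a harmonic Lipschitz map $\RR^k\to\RR^k$ with Gram matrix the identity, that is, a linear isometry. Hence
\[
|\mathbf h(x')-\mathbf h(x)|=(1+o(1))\,d(x,x')\qquad\text{as }x'\to x .
\]
It follows that $d(x,\Phi_\tau x)/|\tau|\to|Z(x)|$ as $\tau\to0$. Since $d(x,\Phi_\tau x)\le N\,d(x,\Phi_{\tau/N}x)$ for all $N$, we obtain (i).

For (ii), suppose first that $F\in\Dc$. At almost every $x$, the same argument shows that all blow-ups of $F-\sum_j\langle\nabla F,\nabla h_j\rangle(x)\,h_j$ vanish. By (i), this function has derivative zero along the orbit at $x$, which is the assertion. In general, apply this to $\HH_sF$ and let $s\to0$; then $\HH_sF\to F$ in $W^{1,2}_\loc$ and $\HH_s\dot F\to\dot F$ in $L^2_\loc$.
\end{proof}

\section{A Riccati inequality along limit geodesics}\label{sec:riccati}

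Let $A$ be the closure of the $\Phi$-orbit of $y$, and let $d_A$ be the distance to $A$. We put $u_0=\min(d_A,1)$ and
\[
u(t,x)=\min_{z\in Y}\Big(u_0(z)+\frac{d(x,z)^2}{2t}\Big),\qquad v=\nabla u .
\]
An elementary comparison shows that
\begin{equation}\label{foot}
\text{if $d_A(x)<t\le1$, the minimisers $z$ are the points of $A$ nearest to $x$.}
\end{equation}
For $s<t$ one has $u(t,x)-u(s,x')\le d(x,x')^2/2(t-s)$. We call a curve \emph{calibrated} if
\[
u(t,\gamma_t)-u(s,\gamma_s)=\tfrac12\int_s^t|\dot\gamma|^2\qquad\text{for all }s<t .
\]
A calibrated curve is a minimising geodesic of constant speed, and it can be prolonged back to time $0$ using a minimiser $z$. Concatenations of calibrated curves are calibrated. So by (F2), two calibrated curves that meet at a time interior to at least one of them agree at all common times.

\subsection{Vanishing viscosity}

By a \emph{bump function} we mean a product $\varphi(t)\,\beta(\HH_s\phi(x))$, where $\varphi\in C_c^\infty(0,1)$ is nonnegative, $\phi$ is Lipschitz with compact support, and $\beta\ge0$ is smooth and vanishes near $0$. Replacing $\phi$ by approximations $\phi_i$ with uniformly bounded supports gives functions that satisfy the hypotheses of Proposition~\ref{viscous} uniformly in $i$.

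\begin{proposition}\label{limit}
There are a function $0\le\rho\le t^{-n}$ on $(0,1]\times Y$ and symmetric endomorphisms $S,P$ of $\Ec$, locally square integrable for $\rho\dd\mm\dd t$, with the following properties.
\begin{itemize}
\item[(i)] $\rho_t$ is integrable and weakly continuous, $\rho_1=e^{-d(y,\cdot)}$, and $\partial_t\rho+\dv(\rho v)=0$.
\item[(ii)] Almost everywhere on $\{\rho>0\}$ we have $P\le1/t$ and, for all $h\in\Ac$,
\begin{equation}\label{eta}
\eta_h:=S\nabla h+B_hv\in TY,\qquad\langle\eta_h,Z\rangle=\langle\nabla\dot h,v\rangle .
\end{equation}
\item[(iii)] For $h\in\Ac$, $\theta=\nabla h$ and every bump function $\psi$,
\[
\iint\rho\,\psi\,q(\theta)\le\iint\rho\Big[(\partial_t\psi+\langle v,\nabla\psi\rangle)\langle P\theta,\theta\rangle+2\psi\,\langle P\theta,B_hv\rangle\Big].
\]
\end{itemize}
\end{proposition}
\begin{proof}
Approximate $u_0$ by $2$-Lipschitz functions $X_i\to[0,1]$, and apply Section~\ref{sec:viscous}. We first let $i\to\infty$ with $\eps$ fixed. By Lemma~\ref{estimates}(ii), the fields $\rho,v,w,P$ are tame and $S$ is bounded in $L^2_\loc$, and all are equicontinuous in $t$. Denote the limits by $\rho_\eps,v_\eps,w_\eps,P_\eps,S_\eps$. Here $v_\eps$ is the gradient of
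\[
u_\eps=-2\eps\log\HH_{\eps t}\,e^{-u_0/2\eps},
\]
which is a $\Phi$-invariant function on $Y$.

\emph{Claim 1:} These limits satisfy (\ref{system}), parts (i), (iii) and (iv) of Lemma~\ref{estimates}, the inequality of Proposition~\ref{viscous} (with $B_h$ in place of $\Hess h$), and (\ref{eta}).

On the right-hand side of Proposition~\ref{viscous}, all factors are tame except $\Hess h_i$, which occurs linearly. So this side converges. By Lemma~\ref{bundle}(ii), the left-hand side is lower semicontinuous, and so is the integral of $\rho|S|^2$. The remaining estimates and (\ref{system}) pass to the limit by (F3). For (\ref{eta}), put $F=\langle v_\eps,\nabla h\rangle$. Lemma~\ref{bundle}(iii) gives
\[
S_\eps\nabla h+B_hv_\eps=\nabla F\in TY .
\]
Invariance of $u_\eps$ gives $F\circ\Phi_\tau=\langle v_\eps,\nabla(h\circ\Phi_\tau)\rangle$. Hence $\langle\nabla F,Z\rangle=\langle v_\eps,\nabla\dot h\rangle$ by Lemma~\ref{velocity}(ii).

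\emph{Claim 2:} As $\eps\to0$, we have $u_\eps\to u$ locally uniformly and $v_\eps\to v$ in $L^2_\loc$, and $\Delta u_\eps$ stays bounded in $L^1_\loc$.

The first assertion is Laplace's method applied to the two-sided Gaussian bounds, whose exponents can be taken arbitrarily close to $d^2/4s$. The last one follows by integrating $|\Delta u_\eps|\le2n/t-\Delta u_\eps$ against a cutoff, since $|v_\eps|\le2$. For a Lipschitz cutoff $\chi$, integration by parts then gives
\[
\int\chi\,|v_\eps-v_{\eps'}|^2\le C\sup_{{\rm supp}\,\chi}|u_\eps-u_{\eps'}| ,
\]
which proves the second assertion.

Now pass to a sequence $\eps\to0$ along which $\rho_\eps\rightharpoonup\rho$ weakly-$*$ in $L^\infty_\loc$, and $\rho_\eps S_\eps$ and $\rho_\eps P_\eps$ converge weakly in $L^2_\loc$. By Lemma~\ref{estimates}(iv) and the Cauchy--Schwarz inequality, the latter limits vanish where $\rho=0$. We write them as $\rho S$ and $\rho P$. Because
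\[
\rho|U|^2=\sup_W\big(2\langle\rho U,W\rangle-\rho|W|^2\big),
\]
the integrals of $\rho|S|^2$, $\rho|P|^2$ and $\rho\,\psi\,q(\theta)$ are lower semicontinuous.

The functions $\rho_\eps|w_\eps|^2$ are locally bounded, and they tend to zero in measure by Lemma~\ref{estimates}(iv). Hence
\[
\iint_{{\rm supp}\,\psi}\rho_\eps|w_\eps|^2(1+|B_h|^2)\longrightarrow0 ,
\]
and by the Cauchy--Schwarz inequality the terms containing $w_\eps$ disappear. Every other term on the right-hand side pairs $\rho_\eps P_\eps$ with a field that converges strongly in $L^2$. This proves (iii).

After multiplication by $\rho_\eps$, the conditions in (ii) are linear in $(\rho_\eps,\rho_\eps S_\eps,\rho_\eps P_\eps,\rho_\eps v_\eps)$. They pass to the limit on sets where $Z$ and $B_h$ are bounded, hence almost everywhere. Finally, (i) follows from $\partial_t\rho_\eps+\dv(\rho_\eps(v_\eps+w_\eps))=0$, in which the flux is uniformly bounded on $[r,1]\times Y$ for each $r>0$.
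\end{proof}

\subsection{Localisation to single geodesics}

Fix $0<r<\frac12$. Let $\pi$ be the measure on curves $\gamma:[\frac r2,1]\to Y$ that (F5) associates with $\rho$ and $v$. Along these curves,
\[
\tfrac{\rm d}{{\rm d}t}u_\eps(t,\gamma_t)=\eps\Delta u_\eps-\tfrac12|v_\eps|^2+\langle v_\eps,v\rangle .
\]
By Claim~2 above, the right-hand side tends to $\frac12|v|^2$ in $L^1_\loc$. So $\pi$-almost every curve is calibrated. From now on a prime denotes the derivative in $t$ along $\gamma$.

\begin{lemma}\label{single}
For $\pi$-almost every $\gamma$ and all $h\in\Ac$, the inequality
\[
\langle P\theta,\theta\rangle'\le2\langle P\theta,B_hv\rangle-q(\theta),\qquad\theta=\nabla h,
\]
holds in the sense of distributions on $(\frac r2,1)$.
\end{lemma}
\begin{proof}
By (\ref{gram}), the function $|\theta|^2$ is absolutely continuous along almost every curve. Put
\[
a=\frac{|\theta|^2}{t}-\langle P\theta,\theta\rangle\ge0,\qquad
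c=\Big(\frac{|\theta|^2}{t}\Big)'-2\langle P\theta,B_hv\rangle+q(\theta).
\]
We must show that $a'\ge c$. Proposition~\ref{limit}(iii) says that
\begin{equation}\label{lagrangian}
\iint\big(a\,\psi(t,\gamma_t)'+c\,\psi(t,\gamma_t)\big)\dd t\dd\pi\le0
\end{equation}
for bump functions $\psi$ supported in $t>\frac r2$. Any Lipschitz $\psi\ge0$ with compact support in $(\frac r2,1)\times Y$ is a uniform limit of sums of bump functions, with bounded supports and Lipschitz constants. The derivatives $\psi(t,\gamma_t)'$ then converge weakly-$*$ in $L^\infty({\rm d}t\otimes\pi)$. Hence (\ref{lagrangian}) holds for all such $\psi$.

Fix $t_1\in(\frac r2,1)$ and a bounded open set $O\subsetneq Y$. For $t<t_1$ define
\[
e(t,x)=u(t,x)+\min_{z\notin O}\Big(\frac{d(x,z)^2}{2(t_1-t)}-u(t_1,z)\Big)\ge0 .
\]
This function is locally Lipschitz. It is nondecreasing along calibrated curves, because between times $s<t$ the first summand increases by $\frac12\int_s^t|\dot\gamma|^2$, while the second decreases by at most this amount. Moreover, $e(t,\gamma_t)=0$ exactly when $\gamma|_{[r/2,t]}$ has a calibrated continuation that lies outside $O$ at time $t_1$. By non-branching, this means that $\gamma_{t_1}\notin O$.

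Let $\varphi\ge0$ belong to $C_c^\infty(\frac r2,t_1)$. We apply (\ref{lagrangian}) to $\psi=\varphi\cdot\min(je,1)$, multiplied by a spatial cutoff that equals $1$ on all the curves with $\gamma_{t_1}\in O$. The term in which the derivative falls on $\min(je,1)$ is nonnegative, since $a\ge0$, so it can be dropped. Letting $j\to\infty$ gives
\[
\int_{\{\gamma_{t_1}\in O\}}\int(a\varphi'+c\varphi)\dd t\dd\pi\le0 .
\]
By regularity of measures, the same holds for every bounded Borel set $O$. The map $\gamma\mapsto\gamma_{t_1}$ is injective on calibrated curves, so it generates their Borel $\sigma$-algebra. Thus the inner integral is nonpositive for almost every $\gamma$. It suffices to use countably many $\varphi$, $t_1$ and $h$.
\end{proof}

\subsection{Frames of gradients}

To integrate a differential equation along $\gamma$, we need frames at \emph{every} time. The covering argument below follows the treatment of splitting maps in~\cite{BPS}.

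\begin{lemma}\label{frames}
For $\pi$-almost every nonconstant $\gamma$ and every $t\in(\frac r2,1)$, there are $h_1,\dots,h_k\in\Ac$ such that the continuous representative of their Gram matrix along $\gamma$ is invertible at $t$.
\end{lemma}
\begin{proof}
Let $\delta=\delta(n)>0$ be small. Consider the balls of rational radius centred in a countable dense set. For each of them that admits a map $b$ satisfying (\ref{splitting}), choose one. Let $N$ be the set of $z\in\Rc_k$ such that
\[
\liminf_{s\to0}\det\fint_{B_s(z)}G_b=0
\]
for all the chosen maps. We call $\mm(B_s(x))/s$ the \emph{cost} of a ball $B_s(x)$.

\emph{Claim:} $N$ is a countable union of sets, each of which can be covered by arbitrarily small balls of arbitrarily small total cost.

Let $B=B_\sigma(x)$ be one of the chosen balls. Suppose that $z\in B$ satisfies
\[
s\sigma\fint_{B_s(z)}|\nabla G_b|^2\le\delta\qquad\text{for all }s\le\sigma/100 .
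\]
Summing the Poincar\'e inequality over dyadic radii gives $|\fint_{B_s(z)}G_b-1|\le C\sqrt\delta$ for these $s$, so $z\notin N$. Thus every $z\in N\cap B$ is the centre of a ball $B_s(z)$, with $s\le\sigma/100$, whose cost is at most $(\sigma/\delta)\int_{B_s(z)}|\nabla G_b|^2$. By Vitali's lemma and (\ref{splitting}), any subset of $N\cap B$ can be covered by balls centred in that subset, of radii at most $\sigma/20$ and of total cost at most $C\delta$ times the cost of $B$.

Let $N_j$ consist of those $z\in N\cap B_j(y)$ such that every ball $B_s(z)$ with $s\le1/j$ lies in a chosen ball of radius at most $3s$. By (F4), $N=\bigcup_jN_j$. Start from a finite cover of $N_j$ by small balls centred in $N_j$. For $\delta$ small, the construction above replaces any such cover by another one with at most half the radii and half the total cost. Iteration proves the claim.

Our curves have speed at most $2$. A curve that meets a small ball $B_s(x)$ therefore spends time at least $s/2$ in $B_{2s}(x)$. As $\rho$ is bounded on $[\frac r2,1]\times Y$, the $\pi$-measure of these curves is at most a constant times the cost of the ball. So almost every curve avoids $N$.

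Almost every curve also lies in $\Rc_k$ at almost every time, hence at all interior times by (F2). By (F6), at each interior time of almost every nonconstant curve, one of the countably many $G_b$ has an invertible continuous representative. Finally, approximate each $b$ in $D(\Delta)$ by tuples from $\Ac$. By (F1), the Gram matrices converge in $W^{1,1}(Y)$, so a subsequence converges uniformly along almost every curve.
\end{proof}

\section{Orbits of flows and the fundamental group}\label{sec:main}

\subsection{The H\"older estimate}

We can now compare the velocity of $\Phi$ at two points of a geodesic. The resulting inequality takes the place of an estimate on Jacobi fields.

\begin{proposition}\label{jacobi}
Let $\frac12<T<1$. For $\pi$-almost every nonconstant $\gamma$,
\[
|Z(\gamma_r)|\le C_T\,r^{-1/2}\,|Z(\gamma_T)|,\qquad C_T=\exp\Big(2+\frac4{1-T}\Big).
\]
\end{proposition}
\begin{proof}
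Put $T'=\frac12(1+T)$, and assume $Z(\gamma_r)\ne0$. By Lemma~\ref{frames}, the interval $[r,T']$ is covered by finitely many open intervals, on each of which some gradients $\theta_j=\nabla h_j$, $j=1,\dots,k$, form a frame of $TY$ with uniformly invertible Gram matrix. On such an interval, (\ref{eta}) allows us to write $\eta_{h_j}=\sum_lc_{jl}\theta_l$ with $c_{jl}\in L^2$. Consider
\[
\theta=\sum_ja_j\theta_j,\qquad\text{where}\quad a_l'+\sum_ja_jc_{jl}=0 .
\]
We start from $\theta(r)=Z(\gamma_r)$, and change frames at generic times in the overlaps, keeping the vector $\theta$ unchanged. This defines a nowhere vanishing $\theta$ on $[r,T']$. The functions $\langle\theta,Z\rangle$, $|\theta|^2$ and $\langle P\theta,\theta\rangle$ have no jumps at the changes of frame.

\emph{Claim 1:} $\langle\theta,Z\rangle$ is constant.

We have $\langle\theta,Z\rangle=\sum_ja_j\dot h_j$. By (\ref{eta}), $(\dot h_j)'=\langle\eta_{h_j},Z\rangle=\sum_lc_{jl}\dot h_l$, so the derivative vanishes.

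\emph{Claim 2:} $(|\theta|^2)'=-2\langle S\theta,\theta\rangle$ and $\langle P\theta,\theta\rangle'\le-\frac13|(S+2P)\theta|^2$.

The differential equation for the $a_j$ says that
\[
\sum_j\big(a_j'\theta_j+a_jB_{h_j}v\big)=-S\theta .
\]
Together with (\ref{gram}), this gives the first formula. Lemma~\ref{single} applies to all rational combinations of the $h_j$, so it is an inequality between matrix-valued measures. In particular the functions $\langle P\theta_j,\theta_l\rangle$ have locally bounded variation, and the product rule gives
\[
\langle P\theta,\theta\rangle'\le-2\langle P\theta,S\theta\rangle-|P\theta|^2-\tfrac13|S\theta-P\theta|^2=-\tfrac13|(S+2P)\theta|^2 .
\]

Now put $\lambda=\langle P\theta,\theta\rangle/|\theta|^2$ and $\mu=(\log|\theta|)'$. Then $\langle(S+2P)\theta,\theta\rangle=(2\lambda-\mu)|\theta|^2$, and Claim~2 implies
\begin{equation}\label{scalar}
\lambda'\le-\tfrac13(2\lambda-\mu)^2-2\lambda\mu=-\tfrac13(4\lambda^2+2\lambda\mu+\mu^2)\le-\lambda^2 .
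\end{equation}
The function $\lambda$ is thus nonincreasing, and we take its right-continuous representative. Since it does not blow down before time $T'$, we have $\lambda(T)\ge-2/(1-T)$. We also know that $r\lambda(r)\le1$.

Set $\xi=t\lambda-\frac14$ and $\zeta=t\mu-\frac12$. The first inequality in (\ref{scalar}) can be rewritten as
\[
t\,(t\lambda)'\le\tfrac14-\tfrac12t\mu-\tfrac13(4\xi^2+2\xi\zeta+\zeta^2)\le\tfrac14-\tfrac12t\mu .
\]
Hence $\mu\le\frac1{2t}-2(t\lambda)'$. Integrating from $r$ to $T$ gives $|\theta(T)|\le C_T\,r^{-1/2}|\theta(r)|$. By Claim~1,
\[
|Z(\gamma_r)|^2=\langle\theta(T),Z(\gamma_T)\rangle\le C_T\,r^{-1/2}\,|Z(\gamma_r)|\,|Z(\gamma_T)| .\qedhere
\]
\end{proof}

\begin{thm}\label{orbit}
Let $(Y,d,\mm)$ be a pointed measured Gromov--Hausdorff limit of complete hyperk\"ahler manifolds of a fixed dimension, with normalised volumes. Let $\Phi$ be a continuous one-parameter group of measure-preserving isometries of $Y$. Then for every $y\in Y$ there is a constant $C$ such that
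\[
d(y,\Phi_\tau y)\le C|\tau|^{2/3}\qquad\text{for }|\tau|\le1 .
\]
In particular, every orbit has Hausdorff dimension at most $\frac32$.
\end{thm}
\begin{proof}
We may take $y$ as the basepoint. The displacement $d(z,\Phi_\tau z)$ is the same for all $z$ in the orbit closure $A$. If $A=Y$, the theorem therefore follows from Lemma~\ref{velocity}(i).

Otherwise the open set $\Omega=\{0<d_A<\frac12\}$ is nonempty. By Proposition~\ref{limit}(i), there is $T\in(\frac12,1)$ such that $\rho_T\mm$ gives positive mass to $\Omega$. It then gives positive mass to $\Omega\cap\{|Z|\le\Lambda\}$ for some $\Lambda$. Neither $T$ nor $\Lambda$ depends on $r$.

For each $r\in(0,\frac12)$, we can thus find a calibrated curve $\gamma$ with $\gamma_T\in\Omega$ and $|Z(\gamma_T)|\le\Lambda$, lying outside all the exceptional sets met so far. By (\ref{foot}), its prolongation starts on $A$ at time $0$ and has speed in $(0,1)$. So $\gamma$ is nonconstant and $d_A(\gamma_r)\le r$. Lemma~\ref{velocity}(i) at the point $\gamma_r$ and Proposition~\ref{jacobi} give
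\[
d(y,\Phi_\tau y)\le2r+|\tau|\,|Z(\gamma_r)|\le2r+C_T\Lambda\,|\tau|\,r^{-1/2}.
\]
Choose $r=\frac13|\tau|^{2/3}$. The orbit is then a locally $\frac23$-H\"older image of $\RR$, which bounds its Hausdorff dimension.
\end{proof}

\subsection{Application to fundamental groups}

\begin{thm}\label{main}
Let $M$ be a complete Riemannian manifold, of any dimension, whose universal cover is hyperk\"ahler. If $E(M,p)\ne\frac12$ for some $p\in M$, then $\pi_1(M)$ is finitely generated and virtually Abelian.
\end{thm}
\begin{proof}
The compact case is contained in~\cite{CG}, so we assume that $M$ is open and $\pi_1(M)$ is infinite. Let $s$, $(Y,y,G)$ and $L$ be as in Theorem~\ref{pan}. The space $Y$ is a limit of rescalings of the hyperk\"ahler manifold $\widetilde M$, and $L\subset G$ preserves a limit measure. Theorem~\ref{orbit} gives
\[
s\le\dim_{\mathcal H}(Ly)\le\tfrac32 .
\]
Hence $s=1$, and the nilpotent subgroup of finite index is Abelian.
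\end{proof}

The hypothesis can often be checked from the geometry of $M$ alone. Recall that the basepoint of a pointed geodesic space is a \emph{pole} if every point lies on a ray issuing from it. The link between poles and shortest loops goes back to Sormani~\cite{Sor}; see also~\cite[Proposition~3.2]{NPZ1}.

\begin{corollary}\label{pole}
Let $M$ be open, with hyperk\"ahler universal cover. Suppose that the basepoint of every asymptotic cone of $M$ is a pole. Then $\pi_1(M)$ is finitely generated and virtually Abelian. This applies if all asymptotic cones of $M$ are metric cones with vertex at the basepoint, and in particular if $M$ has sublinear diameter growth.
\end{corollary}
\begin{proof}
Suppose that $E(M,p)=\frac12$. There are then shortest loops of length $2R_i\to\infty$ which reach distance $(1-o(1))R_i$ from $p$. In a limit $(Y,y,G)$ taken at the scales $R_i$, their lifts converge to a minimising geodesic of length $2$ from $y$ to another point of $Gy$. Its midpoint $x$ is at distance $1$ from $Gy$.

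A ray in $Y/G$ through the image of $x$ provides a point $x'\in Y$ with $d(x,x')=1$ and $d(x',Gy)=2$. The path from $y$ through $x$ to $x'$ is then minimising, and it branches from the first geodesic. This contradicts (F2), so Theorem~\ref{main} applies. Under sublinear diameter growth, every asymptotic cone is a ray based at its endpoint.
\end{proof}

\section{Some examples and comparisons}\label{sec:examples}

\begin{example}
The flat hyperk\"ahler manifolds $S^1\times\RR^3$ and $T^3\times\RR$ satisfy the hypothesis of Corollary~\ref{pole}, and so do their products with ALE spaces. Thus `virtually Abelian' cannot be replaced by `finite'.
\end{example}

\begin{example}
Let $N$ be the three-dimensional Heisenberg nilmanifold. The product $\RR^{10}\times N$ carries a metric of positive Ricci curvature and sublinear diameter growth~\cite{NPZ3}. Multiplying by flat tori, we see that Theorem~\ref{main} and Corollary~\ref{pole} fail in every dimension $n\ge13$ if the hyperk\"ahler condition is weakened to $\Ric\ge0$.
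\end{example}

\begin{example}
The Grushin halfplane is the completion of $\{x>0\}$ under the metric ${\rm d}x^2+x^{-2\alpha}{\rm d}z^2$. Its boundary is an orbit of the translations in $z$, and has Hausdorff dimension $1+\alpha$. Pan and Wei~\cite{PW} obtained these spaces, for all $\alpha>0$, as asymptotic cones of manifolds with positive Ricci curvature and sufficiently large dimension. By Theorem~\ref{orbit}, for $\alpha>\frac12$ such a halfplane with a translation-invariant measure is not a limit of complete hyperk\"ahler manifolds of any fixed dimension.
\end{example}

\begin{remark}
The exponent in Proposition~\ref{jacobi} is the best that (\ref{scalar}) can give, since $\lambda=1/(4t)$ and $\mu=1/(2t)$ turn its first inequality into an equality. This corresponds to a quaternionic line on which $tS$ has eigenvalues $-\frac12,\frac12,\frac12,\frac12$. We do not claim that the dimension $\frac32$ in Theorem~\ref{orbit} is attained.
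\end{remark}

\end{document}
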